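\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Bir}{Bir}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cremona groups near the identity]{Finite order elements and subgroups near the identity in the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equip the Cremona group over a local field of characteristic zero with its Euclidean topology. By a theorem of Bergner and Zimmermann, non-trivial elements of bounded order cannot converge to the identity. We give a short proof that treats all such fields at once and starts from the definition of the topology: we rescale $f-\id$ and pass to the limit in a telescoping sum. Over $\R$ and $\C$, the same sum proves their theorem on converging sequences of subgroups. We also deduce that the real and complex Cremona groups have no small subgroups.
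\end{abstract}

\maketitle

\section{Introduction}

For a field $\kk$ and an integer $n\geq1$, the birational self-maps of $\p^n_\kk$ form the Cremona group $\Bir(\p^n_\kk)$. When $\kk$ is a local field, Blanc and Furter used the topology of $\kk$ to turn it into a Hausdorff topological group \cite[Theorem 3]{BF13}. Their topology, called Euclidean, is recalled in Section~\ref{sec:topology} and is the only one we put on $\Bir(\p^n_\kk)$. It has been studied in \cite{BZ21,BlZ18,CDX20,UZ19}, and was recently extended to other projective varieties in \cite{S26}.

A topological group has \emph{no small subgroups} if the trivial group is the only subgroup lying in some neighbourhood of the identity. Bergner and Zimmermann asked whether Cremona groups have this property. Their main result in this direction is the following, and our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{BZ21}}]\label{thm:order}
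Let $\kk$ be a local field of characteristic zero and let $n,D\geq1$. If a sequence $(f_m)_m$ converges to $\id$ in $\Bir(\p^n_\kk)$ and $f_m$ has order at most $D$ for $m\gg0$, then $f_m=\id$ for $m\gg0$.
\end{theorem}

The proof in \cite{BZ21}, which is the only earlier one we know, first lifts a subsequence to a convergent sequence of tuples of polynomials and then splits into cases. Over $\C$, it builds invariant convex sets and applies Brouwer's fixed point theorem and Cartan's uniqueness theorem. The real case is reduced to the complex one. Over $p$-adic fields, it passes to a Tate algebra and uses a consequence \cite{CX18} of the Bell--Poonen theorem \cite{P14}.

We keep the lifting step, which we reprove, and replace everything after it by one computation. If $f_m\neq\id$, then along a subsequence $f_m=\id+t_mv_m$ in an affine chart, where the $t_m$ are non-zero scalars tending to $0$ and $v_m$ tends to a \emph{non-zero} rational vector field $v$. For fixed $N\geq1$ and a general point $a$, this gives
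\[
\frac{f_m^N(a)-a}{t_m}\longrightarrow N\,v(a)\neq0,
\]
so that $f_m^N\neq\id$ for $m\gg0$. No fixed points, derivatives or power series are needed.

Taking $N$ of size $1/|t_m|$ in the same computation proves the second theorem of \cite{BZ21}. The original proof relies on Theorem~\ref{thm:order} and on Lie group structures on compact subgroups, and ours uses neither. A sequence of subgroups $(G_m)_m$ \emph{converges to $\id$} if each neighbourhood of $\id$ contains $G_m$ for $m\gg0$.

\begin{theorem}[{\cite[Theorem 1.2]{BZ21}}]\label{thm:subgroups}
For $\kk\in\{\R,\C\}$, all but finitely many terms of a sequence of subgroups of $\Bir(\p^n_\kk)$ converging to $\id$ are trivial.
\end{theorem}

As $\Bir(\p^n_\kk)$ is not first-countable for $n\geq2$, the question of small subgroups was left open in \cite{BZ21}. In the last section, which is not needed for the two theorems above, we answer it by combining Theorem~\ref{thm:subgroups} with a construction of Gl\"ockner \cite{G06}.

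\begin{theorem}\label{thm:nss}
For $\kk\in\{\R,\C\}$, the group $\Bir(\p^n_\kk)$ has no small subgroups.
\end{theorem}

The principle that taking an $N$-th power multiplies the leading term of $f-\id$ by $N$ is classical. It underlies Minkowski's lemma on torsion in congruence subgroups \cite{M87}. Obtaining a vector field as a limit of rescaled maps $f_m-\id$ is familiar from H.~Cartan's work on automorphisms of bounded domains, see \cite[Chapter 9]{N71}. An algebraic relative of Theorem~\ref{thm:order}, on torsion in the kernel of a specialisation homomorphism for birational maps, is due to Chen, Ji and Stapleton \cite[Proposition 2.1(3)]{CJS22}. Our observation is that, in the Euclidean topology, the rescaling can be done on the coefficients of polynomials of bounded degree, where compactness of the unit sphere provides a non-zero limit over every local field.

\section{The Euclidean topology on Cremona groups}\label{sec:topology}

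Let $\kk$ be a local field with absolute value $|\cdot|$, the usual one if $\kk=\R$ or $\C$. For a vector or a tuple of polynomials, $\|\cdot\|$ is the largest absolute value of a coefficient. Convergence of polynomials always means coefficientwise convergence in bounded degree. Since $\kk$ is locally compact, unit spheres and projective spaces of finite dimension over $\kk$ are compact.

\begin{definition}[{\cite[Definition 2.3 and Section 5]{BF13}}]\label{def:topology}
For $d\geq1$, let $W_d$ be the projective space of non-zero tuples $(h_0,\dots,h_n)$ of forms of degree $d$ in $\kk[x_0,\dots,x_n]$, with the topology coming from $\kk$. Each of its points \emph{represents} a rational self-map $[h_0:\dots:h_n]$ of $\p^n_\kk$. Let $H_d\subset W_d$ be the subspace of points representing birational maps, and let $\pi_d\colon H_d\to\Bir(\p^n_\kk)$ be the resulting map. Its image consists of the elements of degree at most $d$.

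A set $C\subset\Bir(\p^n_\kk)$ is closed in the \emph{Euclidean topology} if and only if $\pi_d^{-1}(C)$ is closed in $H_d$ for every $d$. In other words, this is the inductive limit of the quotient topologies on the sets $\pi_d(H_d)$.
\end{definition}

The next two lemmas are known, see \cite[Lemma 2.4 and Section 5]{BF13} and the proof of \cite[Proposition 3.5]{BZ21}. We derive them from the definition, so that Theorems~\ref{thm:order} and~\ref{thm:subgroups} depend on no outside result.

\begin{lemma}\label{lem:closed}
If $K\subset W_d$ is compact, then $\pi_d(K\cap H_d)$ is closed in $\Bir(\p^n_\kk)$.
\end{lemma}

\begin{proof}
Let $e\geq1$. Two points $g\in W_e$ and $h\in W_d$ represent the same map exactly when
\begin{equation}\label{eq:same}
g_ih_j=g_jh_i\quad\text{for all }i,j.
\end{equation}
These equations define a compact subset of $W_e\times K$. Its projection to $W_e$ is closed, and meets $H_e$ precisely in $\pi_e^{-1}(\pi_d(K\cap H_d))$.
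\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $f_m\to\id$ in $\Bir(\p^n_\kk)$ and $f_m\neq\id$ for all $m$. Along a subsequence, and for some $d$, the maps $f_m$ are represented by points $p_m\in W_d$ that converge to a point representing $\id$.
\end{lemma}

\begin{proof}
Finite sets are closed by Lemma~\ref{lem:closed}. By Definition~\ref{def:topology}, so is every set having finitely many elements of each degree. A subsequence of $(f_m)_m$ with strictly increasing degrees would thus form a closed set not containing its limit $\id$, which is impossible. So the degrees are bounded by some $d$.

Choose $p_m\in W_d$ representing $f_m$. As $W_d$ is compact, we may assume that $p_m$ converges to some $p$. Put $K=\{p\}\cup\{p_m\}_m$. The set $\pi_d(K\cap H_d)$ is closed and contains every $f_m$, so it contains $\id$. Since no $p_m$ represents $\id$, the point $p$ does.
\end{proof}

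\section{Sequences of bounded order}

We keep an arbitrary local field $\kk$ and work in the chart $x_0=1$, with coordinates $x=(x_1,\dots,x_n)$.

\subsection{Rescaling a convergent sequence}

\begin{lemma}\label{lem:rescale}
Suppose that $f_m\to\id$ in $\Bir(\p^n_\kk)$ and $f_m\neq\id$ for all $m$. Along a subsequence, we can write
\[
f_m(x)=x+t_m\frac{P_m(x)}{Q_m(x)}
\]
with $t_m\in\kk^*$, $P_m\in\kk[x]^n$ and $Q_m\in\kk[x]\setminus\{0\}$ such that
\[
t_m\to0,\qquad P_m\to P\neq0,\qquad Q_m\to Q\neq0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, we may assume that the $f_m$ are given by tuples $(F_{m,0},\dots,F_{m,n})$ of forms of degree $d$, converging to a non-zero tuple $(F_0,\dots,F_n)$ with $x_0F_i=x_iF_0$ for all $i$. These relations force $F_0\neq0$. Set
\[
Q_m=F_{m,0}(1,x),\qquad R_m=\bigl(F_{m,i}(1,x)-x_iQ_m\bigr)_{1\leq i\leq n}.
\]
Then $Q_m\to Q:=F_0(1,x)\neq0$ and $R_m\to0$. For $m\gg0$ we have $Q_m\neq0$ and $f_m(x)=x+R_m(x)/Q_m(x)$, where $R_m\neq0$ because $f_m\neq\id$.

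Let $t_m$ be a coefficient of $R_m$ of largest absolute value. Then $t_m\neq0$ and $t_m\to0$. The tuples $P_m=R_m/t_m$ have degree at most $d$ and norm $1$, so a subsequence of them converges to a tuple $P$ of norm $1$.
\end{proof}

In this situation, put $v_m=P_m/Q_m$ and $v=P/Q$. The value of a polynomial of bounded degree depends continuously on its coefficients and on the point. Hence, if $a_m\to a$ in $\kk^n$ and $Q(a)\neq0$, then
\begin{equation}\label{eq:limit}
Q_m(a_m)\neq0\ \text{ for }m\gg0,\qquad v_m(a_m)\to v(a),\qquad f_m(a_m)\to a.
\end{equation}
Moreover, if $Q_m$ vanishes at none of the successive images $x,f_m(x),\dots,f_m^{N-1}(x)$ of a point $x\in\kk^n$, then the birational map $f_m^N$ is regular at $x$, and adding up the $N$ displacements gives
\begin{equation}\label{eq:sum}
f_m^N(x)-x=t_m\sum_{i=0}^{N-1}v_m\bigl(f_m^i(x)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:order}}

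\begin{proof}
Put $N=D!$. If the theorem fails, then after passing to a subsequence we have $f_m\neq\id$ and $f_m^N=\id$ for all $m$, and $f_m$ has the form given by Lemma~\ref{lem:rescale}. As $\kk$ is infinite, there is $a\in\kk^n$ with $P(a)\neq0$ and $Q(a)\neq0$.

By \eqref{eq:limit} and induction on $i$, for each fixed $i\geq0$ the point $f_m^i(a)$ is defined and is not a zero of $Q_m$ for $m\gg0$, and it tends to $a$. Therefore \eqref{eq:sum} and \eqref{eq:limit} yield
\[
0=\frac{f_m^N(a)-a}{t_m}=\sum_{i=0}^{N-1}v_m\bigl(f_m^i(a)\bigr)\longrightarrow N\,v(a).
\]
But $v(a)\neq0$, and $N\neq0$ in $\kk$. This is a contradiction.
\end{proof}

\begin{remark}
The characteristic enters only through $N\neq0$. So the theorem remains true in characteristic $p>0$ for elements of order prime to $p$: take for $N$ the largest divisor of $D!$ prime to $p$. This restriction is needed, since translations by non-zero vectors tending to $0$ have order $p$ and converge to $\id$.
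\end{remark}

\section{Sequences of subgroups}

Over $\R$ and $\C$, about $1/|t_m|$ steps of length about $|t_m|$ in nearly the same direction add up to a displacement of definite size. This is what prevents subgroups from converging to the identity.

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Otherwise there are non-trivial subgroups $G_m$ converging to $\id$. Pick $f_m\in G_m\setminus\{\id\}$. Then $f_m\to\id$, and we pass to a subsequence as in Lemma~\ref{lem:rescale}. Choose $a\in\kk^n$ with $P(a)\neq0$ and $Q(a)\neq0$. Multiplying all $t_m$ by a constant and dividing all $P_m$ by it, we may assume that $\|v(a)\|=1$.

Take $r>0$ such that, on the closed ball $B$ of centre $a$ and radius $2r$, the polynomial $Q$ has no zero and $\|v-v(a)\|\leq\frac14$. Since $P_m\to P$ and $Q_m\to Q$ uniformly on $B$, for $m\gg0$ the polynomial $Q_m$ has no zero on $B$ and
\[
\|v_m-v(a)\|\leq\tfrac12\quad\text{on }B.
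\]
In particular, $f_m$ moves each point of $B$ by at most $2|t_m|$. Let $N_m$ be the integer part of $r/(2|t_m|)$ and put $g_m=f_m^{N_m}\in G_m$. If $\|x-a\|\leq r$, induction gives $\|f_m^i(x)-a\|\leq r+2i|t_m|\leq2r$ for $0\leq i\leq N_m$. Thus \eqref{eq:sum} applies, and
\[
\|g_m(x)-x\|\geq|t_m|\Bigl(N_m\|v(a)\|-\frac{N_m}2\Bigr)=\frac{N_m|t_m|}2\longrightarrow\frac r4.
\]
So for $m\gg0$, the map $g_m$ moves every point of the ball $\|x-a\|\leq r$ by at least $r/5$. In particular, $g_m\neq\id$.

On the other hand, $g_m\to\id$ because $g_m\in G_m$. By Lemma~\ref{lem:rescale} and \eqref{eq:limit}, applied now to $(g_m)_m$, there is a subsequence along which $g_m(x)\to x$ for all $x$ outside the zero set of a non-zero polynomial. Such a zero set contains no ball, and we have a contradiction.
\end{proof}

\begin{remark}
Over a non-Archimedean field, the translations by vectors of norm at most $1/m$ form non-trivial subgroups converging to $\id$. So Theorems~\ref{thm:subgroups} and~\ref{thm:nss} do not extend to these fields; compare \cite[Remark 4.7]{BZ21}.
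\end{remark}

\section{Absence of small subgroups}

Let $\kk\in\{\R,\C\}$. In this section only, we use two results of Blanc and Furter: $\Bir(\p^n_\kk)$ is a Hausdorff topological group \cite[Theorem 3]{BF13}, and over $\C$ the set $H_d$ is Zariski locally closed in $W_d$ \cite[Lemma 2.4(2)]{BF13}. A real rational map is birational if and only if its complexification is, so $H_d$ is locally compact and second-countable over both fields.

\begin{lemma}\label{lem:filtration}
The subspace $X_d=\pi_d(H_d)$ of $\Bir(\p^n_\kk)$ is locally compact and second-countable. Some neighbourhood of $\id$ in $X_d$ contains no non-trivial subgroup.
\end{lemma}

\begin{proof}
The continuous surjection $\pi_d\colon H_d\to X_d$ is closed by Lemma~\ref{lem:closed}. Its fibres are closed in $W_d$ by \eqref{eq:same}, hence compact. A closed continuous surjection with compact fibres between Hausdorff spaces preserves local compactness and second-countability \cite[Section 3.7]{E89}, which gives the first claim.

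Take a decreasing countable base of neighbourhoods of $\id$ in $X_d$. If each member contained a non-trivial subgroup, these subgroups would converge to $\id$, contradicting Theorem~\ref{thm:subgroups}.
\end{proof}

It remains to find one neighbourhood that works in all degrees. We adapt the induction in \cite[Lemma 2.1 and proof of Theorem B]{G06}. It is written there for an increasing union of Lie groups, whereas our sets $X_d$ need not be subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:nss}]
By Lemma~\ref{lem:filtration}, each $X_d\setminus\{\id\}$ is a countable union of compact sets. Hence $\Bir(\p^n_\kk)\setminus\{\id\}$ is the union of compact sets $L_1\subset L_2\subset\cdots$. By the same lemma, we can fix for each $d$ an open neighbourhood $V_d$ of $\id$ in $X_d$ that misses $L_d$ and contains no non-trivial subgroup.

Starting from $A_0=\{\id\}$, we construct compact sets $A_d\subset X_d$ and $C_d\subset\Bir(\p^n_\kk)$, for $d\geq1$, such that
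\begin{enumerate}
\item[(a)] $A_{d-1}$ lies in the interior $U_d$ of $A_d$ relative to $X_d$;
\item[(b)] every element of $A_d\setminus V_d$ has a power in $C_d$;
\item[(c)] $A_d$ misses $C_1\cup\dots\cup C_d$.
\end{enumerate}
Note that by (b) and (c), a subgroup contained in $A_d$ lies in $V_d$ and is therefore trivial.

Suppose the sets are constructed up to index $d-1$. As $A_{d-1}$ contains no non-trivial subgroup, for each $f\in A_{d-1}\setminus V_d$ there is $j\in\Z$ with $f^j\notin A_{d-1}$. By continuity, $f$ has a compact neighbourhood $E$ in $X_d$ such that the compact set $\{g^j\mid g\in E\}$ misses $A_{d-1}$. The interiors of finitely many such $E$ cover the compact set $A_{d-1}\setminus V_d$. Let $O$ be the union of these interiors, and $C_d$ the union of the corresponding sets of powers. Then
\[
(V_d\cup O)\setminus(C_1\cup\dots\cup C_d)
\]
is open in $X_d$ and contains $A_{d-1}$. By local compactness, it contains a compact neighbourhood $A_d$ of $A_{d-1}$ in $X_d$. Conditions (a)--(c) hold for this choice.

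Put $U=\bigcup_dU_d$. The sets $U_d$ increase, so $U\cap X_e=\bigcup_{d\geq e}(U_d\cap X_e)$ is open in $X_e$ for every $e$. By Definition~\ref{def:topology}, $U$ is an open neighbourhood of $\id$. By (a) and (c), it misses every $C_d$. If $f\in U\setminus\{\id\}$, then for $d\gg0$ we have $f\in A_d\cap L_d\subset A_d\setminus V_d$. By (b), some power of $f$ lies in $C_d$, hence outside $U$. So $U$ contains no non-trivial subgroup.
\end{proof}

\begin{thebibliography}{CDX20}

\bibitem[BZ21]{BZ21}
H.~Bergner and S.~Zimmermann, \emph{Properties of the Cremona group endowed with the Euclidean topology}, arXiv:2108.13096.

\bibitem[BF13]{BF13}
J.~Blanc and J.-P.~Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. (2) \textbf{178} (2013), 1173--1198.

\bibitem[BlZ18]{BlZ18}
J.~Blanc and S.~Zimmermann, \emph{Topological simplicity of the Cremona groups}, Amer. J. Math. \textbf{140} (2018), 1297--1309.

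\bibitem[CDX20]{CDX20}
S.~Cantat, J.~D\'eserti and J.~Xie, \emph{Three chapters on Cremona groups}, arXiv:2007.13841.

\bibitem[CX18]{CX18}
S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. \textbf{220} (2018), 239--295.

\bibitem[CJS22]{CJS22}
N.~Chen, L.~Ji and D.~Stapleton, \emph{Fano hypersurfaces with no finite order birational automorphisms}, arXiv:2208.07396.

\bibitem[E89]{E89}
R.~Engelking, \emph{General topology}, revised edition, Heldermann, Berlin, 1989.

\bibitem[G06]{G06}
H.~Gl\"ockner, \emph{Direct limit groups do not have small subgroups}, arXiv:math/0602407.

\bibitem[M87]{M87}
H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem[N71]{N71}
R.~Narasimhan, \emph{Several complex variables}, University of Chicago Press, 1971.

\bibitem[P14]{P14}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

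\bibitem[S26]{S26}
A.~Schaffler, \emph{The Euclidean topology on the group of birational transformations}, arXiv:2612.31659.

\bibitem[UZ19]{UZ19}
C.~Urech and S.~Zimmermann, \emph{Continuous automorphisms of Cremona groups}, arXiv:1909.11050.

\end{thebibliography}

\end{document}
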